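# A short proof of Pittel's theorem on the hits of a rare set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pittel proved that, for a tight, exponentially mixing Markov chain on $\mathbb N$, the locations of the first $k$ hits of a rare set $S$ and the times between them are within total variation distance $O(k\sup_i p(i,S))$ of those for independent trials. We derive this theorem from one identity, which expresses the difference of two first-hit distributions through the difference of the transition probabilities. The bound obtained is $4k\sup_i p(i,S)/(1-\rho)$, where $\rho$ is the largest total variation distance between two rows of the transition matrix. It holds for every nonempty $S$, and it does not require tightness. The same proof shows that, for a tight ergodic chain, the condition $\rho<1$ can be dropped. This confirms Louchard's conjecture with no added hypothesis.

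**1. Introduction.** Let $\{X(t)\}_{t\ge0}$ be an ergodic (irreducible, aperiodic, positive recurrent) Markov chain on $\mathbb N$, with transition matrix $P=\{p(i,j)\}$ and stationary distribution $\pi$. For a nonempty $S\subseteq\mathbb N$, put
$$
T(S)=\min\{t>0: X(t)\in S\},\qquad p(S)=\sup_i p(i,S),
$$
where $p(i,S)=\sum_{j\in S}p(i,j)$. By stationarity, $\pi(S)\le p(S)$.

Keilson [6] and Aldous [1] showed, under broad conditions, that $T(S)$ is nearly exponential when $S$ is rare. Louchard, motivated by random compositions of integers, conjectured more (see [11]). Suppose that $S=\{n+1,n+2,\dots\}$ and that $p(S)$ decays exponentially in $n$. Then the pair $(X(T(S)),T(S))$ should behave as it does for a *Bernoulli sequence*, that is, a sequence of independent trials with common distribution $\pi$.

Pittel [11] proved a much extended form of this conjecture, under an added mixing condition. To state it, let $0<\mathcal T_1<\mathcal T_2<\cdots$ be the successive times of visits to $S$, and set $\mathcal T_0=0$. Let $\partial_i^{(k)}$ be the distribution of
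$$
\bigl\{\bigl(X(\mathcal T_r),\,\mathcal T_r-\mathcal T_{r-1}\bigr)\bigr\}_{1\le r\le k}
$$
when $X(0)=i$. Its counterpart for the Bernoulli sequence is
$$
\partial^{(k)}\bigl((j_1,t_1),\dots,(j_k,t_k)\bigr)=\prod_{r=1}^k\pi(j_r)\,(1-\pi(S))^{t_r-1},\qquad j_r\in S,\ t_r\ge1. \tag{1.1}
$$
Under (1.1) all $2k$ coordinates are independent, the locations have distribution $\pi(\cdot)/\pi(S)$, and the times are geometric with success probability $\pi(S)$.

Write $\|\alpha-\beta\|_{TV}=\frac12\sum_x|\alpha(x)-\beta(x)|$. The two conditions in [11] are *tightness*,
$$
\lim_{n\to\infty}\sup_i\sum_{j>n}p(i,j)=0, \tag{1.2}
$$
and *exponential mixing* in the form
$$
\rho:=\sup_{i,j}\|p(i,\cdot)-p(j,\cdot)\|_{TV}<1. \tag{1.3}
$$
The main result of [11] (Theorems 3.1 and 3.3 of the arXiv version) says that, under (1.2) and (1.3), if $S=S_n$ and $\pi(S_n)\to0$, then
$$
\sup_i\|\partial_i^{(k)}-\partial^{(k)}\|_{TV}=O\bigl(k\,p(S_n)\bigr). \tag{1.4}
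$$
The proof there is spectral. A positive eigenvector of $P$ restricted to $S^c$ is built by truncation, the Perron–Frobenius theorem and a coupling. The chain conjugated by this eigenvector is shown to mix. The distribution of the hit is then extracted by a contour integral, and the eigenvalue is located by Kac's formula.

We will prove directly that, under (1.3) alone, for all $S\neq\emptyset$ and $k\ge1$,
$$
\sup_i\|\partial_i^{(k)}-\partial^{(k)}\|_{TV}\le\frac{4k\,p(S)}{1-\rho}. \tag{1.5}
$$
This contains (1.4). The tools are the Markov property and the triangle inequality.

The closest earlier estimate that we know is due to Peköz [9, Theorem 2]. Using Stein's method and a maximal coupling, he bounded the total variation distance between the hitting time of a stationary chain and a geometric variable by
$$
\frac1{\pi(S)}\sum_{i,j\in S}\pi(i)\sum_{t\ge1}|p^t(i,j)-\pi(j)|. \tag{1.6}
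$$
Daly and Lefèvre [3] treated other initial distributions, with a randomly translated geometric variable. These bounds concern the time alone. For times and locations together, Pène and Saussol [10] and Zweimüller [13] proved weak limit theorems for measure-preserving systems.

The ingredients of our argument are classical. We use the renewal equation (Feller [5, Ch. XIII]), with matrix coefficients as in operator renewal theory (Sarig [12]), and a form of the resolvent identity. The scalar renewal equation also underlies the first visit time lemma of Cooper and Frieze [2]. Their proof uses complex analysis, and Manzo, Quattropani and Scoppola [8] replaced it by one based on quasi-stationary distributions. Our observation is that the renewal equation need not be solved. It is enough to subtract from it the corresponding equation for the Bernoulli sequence, because the factors that then appear have norm at most $2$.

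Section 2 contains the whole proof of (1.5). In Section 3 we show that (1.4) also holds under (1.2) alone, and we recover the moment asymptotics of [11]. In Section 4 we deduce the extreme value estimate that [11] applies to random compositions. The approximation of those compositions by Markov chains is a separate result of [11], which we neither use nor reprove.

**2. Exponentially mixing Markov chains.** The speed of mixing will enter through
$$
\tau:=\sum_{t\ge0}\sup_i\|p^t(i,\cdot)-\pi\|_{TV}.
$$
Recall Dobrushin's inequality [4]: for distributions $\alpha,\beta$ on $\mathbb N$,
$$
\|\alpha P-\beta P\|_{TV}\le\rho\,\|\alpha-\beta\|_{TV}. \tag{2.1}
$$
(Write $\alpha-\beta=c(\alpha'-\beta')$, where $c=\|\alpha-\beta\|_{TV}$ and $\alpha',\beta'$ are distributions. Then $\alpha P-\beta P=c\sum_{i,j}\alpha'(i)\beta'(j)\,[p(i,\cdot)-p(j,\cdot)]$.) Iterating (2.1) with $\beta=\pi$ gives $\|p^t(i,\cdot)-\pi\|_{TV}\le\rho^t$. Hence $\tau\le1/(1-\rho)$ under (1.3), and (1.5) is a special case of the following.

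**Theorem 2.1.** *Suppose that $\tau<\infty$. For every nonempty $S\subseteq\mathbb N$, every initial state $i$ and every $k\ge1$,*
$$
\|\partial_i^{(k)}-\partial^{(k)}\|_{TV}\le4k\,\tau\,p(S). \tag{2.2}
$$

**Proof of Theorem 2.1.** We use formal power series $A=\sum_{t\ge0}A_tz^t$, where each $A_t$ is an $\mathbb N\times\mathbb N$ matrix with bounded absolute row sums. They form an associative ring with unit $I$. Put
$$
\|A\|=\sup_i\sum_{t,j}|A_t(i,j)|\in[0,\infty].
$$
By the triangle inequality, $\|AB\|\le\|A\|\,\|B\|$ whenever both norms are finite.

**(a)** *The identity.* For $t\ge1$, $i\in\mathbb N$ and $j\in S$, define
$$
\begin{aligned}
U_t(i,j)&=p^t(i,j), &\qquad F_t(i,j)&=\mathbb P_i\{T(S)=t,\ X(t)=j\},\\
V_t(i,j)&=\pi(j), &\qquad G_t(i,j)&=\pi(j)\,(1-\pi(S))^{t-1},
\end{aligned}
$$
and let all other entries be zero. So $V$ and $G$ are the series $U$ and $F$ of the Bernoulli sequence.

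Suppose that state $j\in S$ is occupied at time $t$. Either this is the first hit of $S$, or there were earlier hits. Splitting according to the *first* of them for the chain, and the *last* of them for the Bernoulli sequence, we get
$$
U=F+FU,\qquad V=G+VG.
$$
(Coefficientwise, the second equation is the geometric sum $1=(1-q)^{t-1}+\sum_{s=1}^{t-1}q(1-q)^{t-s-1}$, with $q=\pi(S)$.) Thus $(I-F)U=F$ and $V(I-G)=G$, and therefore
$$
(I-F)(U-V)(I-G)=F(I-G)-(I-F)G=F-G. \tag{2.3}
$$

**(b)** *The first hit.* By stationarity,
$$
p^t(i,j)-\pi(j)=\sum_h\bigl[p^{t-1}(i,h)-\pi(h)\bigr]\,p(h,j).
$$
Taking absolute values and summing over $j\in S$ and $t\ge1$ gives $\|U-V\|\le2\tau p(S)$. Each row of $F$ and of $G$ is a probability distribution of the pair $(j,t)$. So $\|I-F\|\le2$ and $\|I-G\|\le2$, and (2.3) yields
$$
\|F-G\|\le4\,\|U-V\|\le8\,\tau\,p(S). \tag{2.4}
$$
Since the total variation distance is half the $\ell_1$ distance, this is (2.2) for $k=1$.

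**(c)** *The first $k$ hits.* Given $(j_1,t_1),\dots,(j_k,t_k)$, set $j_0=i$ and
$$
f_r=F_{t_r}(j_{r-1},j_r),\qquad g_r=G_{t_r}(j_{r-1},j_r).
$$
This sequence has probability $f_1\cdots f_k$ under $\partial_i^{(k)}$, by the Markov property, and $g_1\cdots g_k$ under $\partial^{(k)}$. Now
$$
|f_1\cdots f_k-g_1\cdots g_k|\le\sum_{r=1}^k f_1\cdots f_{r-1}\,|f_r-g_r|\,g_{r+1}\cdots g_k.
$$
Sum the $r$-th term over $(j_k,t_k)$, then over $(j_{k-1},t_{k-1})$, and so on. The middle factor contributes at most $\|F-G\|$, and each of the others contributes $1$. Hence
$$
2\,\|\partial_i^{(k)}-\partial^{(k)}\|_{TV}\le k\,\|F-G\|,
$$
and (2.2) follows from (2.4). $\square$

**Note.** The norm $\|U-V\|$ is the supremum over $i$ of $\sum_{j\in S}\sum_{t\ge1}|p^t(i,j)-\pi(j)|$, and (1.6) is the stationary average of this same sum over $i\in S$. Also, the event $\{T(S)=1\}$ shows that
$$
\sup_i\|\partial_i^{(1)}-\partial^{(1)}\|_{TV}\ge p(S)-\pi(S).
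$$
So, for a given chain with $\tau<\infty$, the order $p(S)$ is exact whenever $\pi(S)\le p(S)/2$.

**3. Tight Markov chains.** Louchard's hypothesis does not imply (1.3). For instance, let $p(1,2)=p(2,3)=1$, and $p(i,j)=2^{-j}$ for $i\ge3$, $j\ge1$. This chain is ergodic and its rows have uniformly exponential tails, but $\rho=1$. Theorem 2.1 covers such chains too, by Doeblin's standard minorization argument.

**Lemma 3.1.** *Under (1.2), $\tau<\infty$. Moreover, $\pi(S_n)\to0$ implies $p(S_n)\to0$.*

**Proof of Lemma 3.1.** Choose $K$ such that $\sum_{j\le K}p(i,j)\ge1/2$ for all $i$. By irreducibility and aperiodicity, there is an $m\ge2$ with
$$
c:=\min_{j\le K}p^{m-1}(j,1)>0.
$$
Then $p^m(i,1)\ge c/2$ for all $i$, so any two rows of $P^m$ are within distance $1-c/2$. Apply (2.1) to $P^m$, and to $P$ with the trivial bound $\rho\le1$. We get
$$
\|p^t(i,\cdot)-\pi\|_{TV}\le(1-c/2)^{\lfloor t/m\rfloor},
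$$
whence $\tau\le2m/c$.

Next, $\pi$ is positive everywhere. So if $\pi(S_n)\to0$ then $\min S_n\to\infty$, and $p(S_n)\to0$ by (1.2). $\square$

**Corollary 3.2.** *Let the chain satisfy (1.2), and let $S_n\neq\emptyset$ be such that $\pi(S_n)\to0$. Then (1.4) holds, with $p(S_n)\to0$. Furthermore, for each fixed $r\ge1$, uniformly in $i$,*
$$
\mathbb E_i[T^r(S_n)]\sim\frac{r!}{\pi^r(S_n)}. \tag{3.1}
$$

**Proof of Corollary 3.2.** The first claim follows from Theorem 2.1 and Lemma 3.1. In particular, along any sequence of initial states, $\pi(S_n)T(S_n)$ converges in distribution to an exponential variable of mean $1$.

Put $L=\lceil1/\pi(S_n)\rceil$. By (2.2), for large $n$ and all $i$,
$$
\mathbb P_i\{T(S_n)>L\}\le e^{-1}+4\tau p(S_n)\le1/2.
$$
By the Markov property, $\mathbb P_i\{T(S_n)>sL\}\le2^{-s}$ for all integers $s\ge1$. As $L\pi(S_n)\le2$, every power of $\pi(S_n)T(S_n)$ is uniformly integrable, and (3.1) follows. $\square$

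Taking $S_n=\{n+1,n+2,\dots\}$ and $k=1$ in (1.4), we obtain Louchard's conjecture for every tight ergodic chain.

**4. Extreme values.** Given $N$ and $S$, let $W(j)$ be the number of $t\in[1,N]$ with $X(t)=j$, and put $W=\{W(j)\}_{j\in S}$. Let $Z=\{Z(j)\}_{j\in S}$ be an array of independent Poisson variables with means $N\pi(j)$.

**Corollary 4.1.** *Suppose that $\tau<\infty$, and let $\mu\ge1$ be an integer. Let $B$ be a set of arrays of nonnegative integers indexed by $S$, each with sum less than $\mu$. Then, for every $i$,*
$$
\bigl|\mathbb P_i\{W\in B\}-\mathbb P\{Z\in B\}\bigr|\le4\mu\,\tau\,p(S)+N\pi^2(S). \tag{4.1}
$$

**Proof of Corollary 4.1.** The event $\{W\in B\}$ requires $\mathcal T_\mu>N$, so it is determined by the times and locations of the first $\mu$ hits. By Theorem 2.1, replacing the chain by the Bernoulli sequence changes its probability by at most $4\mu\tau p(S)$.

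The rest is Le Cam's argument [7]. Let $q=\pi(S)$. One trial contributes the zero array with probability $1-q$, and the unit array at $j\in S$ with probability $\pi(j)$. For an array of independent Poisson variables with means $\pi(j)$, these probabilities are $e^{-q}\ge1-q$ and $\pi(j)e^{-q}$. So the two distributions are at distance $q(1-e^{-q})\le q^2$. Adding $N$ independent copies of each gives the second term in (4.1). $\square$

For $\mu\le N$, let $X^{(\mu)}$ be the $\mu$-th largest of $X(1),\dots,X(N)$. Take $S=\{n+1,n+2,\dots\}$, and let $B$ consist of all arrays with sum less than $\mu$. Since $\pi(S)\le p(S)$ and $2\mu p(S)\le\mu^2/N+Np^2(S)$, the bound (4.1) gives
$$
\mathbb P_i\{X^{(\mu)}\le n\}=\mathbb P\{\mathrm{Poisson}(N\pi(S))<\mu\}+O\bigl(\mu^2/N+Np^2(S)\bigr),
$$
uniformly in $i$. This is Corollary 3.4 of [11], now valid under either one of the conditions (1.2) and (1.3).

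**References**

[1] D. J. Aldous, Markov chains with almost exponential hitting times, *Stochastic Process. Appl.* 13 (1982), 305–310.

[2] C. Cooper and A. Frieze, The cover time of random regular graphs, *SIAM J. Discrete Math.* 18 (2005), 728–740.

[3] F. Daly and C. Lefèvre, On geometric-type approximations with applications, arXiv:2309.07611.

[4] R. L. Dobrushin, Central limit theorem for nonstationary Markov chains I, *Theory Probab. Appl.* 1 (1956), 65–80.

[5] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. I, 3rd ed., Wiley, 1968.

[6] J. Keilson, *Markov Chain Models: Rarity and Exponentiality*, Springer, 1979.

[7] L. Le Cam, An approximation theorem for the Poisson binomial distribution, *Pacific J. Math.* 10 (1960), 1181–1197.

[8] F. Manzo, M. Quattropani and E. Scoppola, A probabilistic proof of Cooper and Frieze's "First Visit Time Lemma", arXiv:2101.10748.

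[9] E. A. Peköz, Stein's method for geometric approximation, *J. Appl. Probab.* 33 (1996), 707–713.

[10] F. Pène and B. Saussol, Spatio-temporal Poisson processes for visits to small sets, arXiv:1803.06865.

[11] B. Pittel, Tight Markov chains and random compositions, *Ann. Probab.* 40 (2012), 1535–1576; arXiv:1005.1957.

[12] O. Sarig, Subexponential decay of correlations, *Invent. Math.* 150 (2002), 629–653.

[13] R. Zweimüller, Hitting times and positions in rare events, arXiv:1810.10381.
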